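\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\W}{\boldsymbol W}
\newcommand{\Hs}{\mathbf H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sd}{\mathsf d}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{Total Variation Bounds for Unadjusted Hamiltonian Monte Carlo\\ by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with smaller constants, of the theorem of Bou-Rabee and Eberle on the total variation mixing time of unadjusted Hamiltonian Monte Carlo (uHMC). It consists of one Gaussian integration by parts and one elementary estimate for the linearized Verlet recursion. We also recover their bound on the bias of the invariant measure, by an argument that needs neither fourth derivatives of the potential nor a comparison with the exact Hamiltonian flow. Their results for mean-field models follow as special cases.
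\end{abstract}

\section{Introduction}

To guarantee the accuracy of an unadjusted Markov chain Monte Carlo method, one has to know how quickly the chain approaches its invariant measure $\tilde\mu$, and how far $\tilde\mu$ lies from the target $\mu\propto e^{-U}$. A transition of unadjusted Hamiltonian Monte Carlo (uHMC) draws a Gaussian velocity and then runs the Verlet integrator with step size $h$ for a time $T$. For this chain both questions have been answered in Wasserstein distance for large classes of potentials, including non-convex ones \cite{BEZ,BS,DE}.

Bou-Rabee and Eberle \cite{BE} carried these answers over to total variation (TV). The difficulty is that a transition uses a single random input, which then passes through $T/h$ nonlinear maps. They construct a one-shot coupling \cite{RR,MS}: a map $\Phi$ such that the trajectories started at $(x,v)$ and $(y,\Phi(v))$ have the same endpoint. The existence of $\Phi$ is derived from a discrete variational principle. Its size and its Jacobian are estimated by comparing the two trajectories and their derivative flows. These estimates are then turned into a TV bound by a change of variables, a determinant inequality and Pinsker's inequality. The bias is treated by a second one-shot map, and mean-field models by a componentwise repetition of the analysis.

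Closely related overlap and regularization bounds have been proved for the Metropolized chain \cite{CDWY,CGJ}, for the exact flow with partial refreshment \cite{Mon,ZAC}, and for uHMC in Kullback--Leibler and R\'enyi divergence \cite{BMW}. The closest to ours are \cite[Lemma 16]{BE} and the proposal overlap lemma of Chen, Gatmiry and Jiang \cite{CGJ}, who work with the Frobenius Lipschitz constant of the Hessian, as we do. All the proofs of such bounds that we know for the Verlet kernel compare two starting points at a finite distance and estimate a divergence between the resulting laws.

Our observation is that for TV it suffices to move the starting point infinitesimally. The boundary value problem defining $\Phi$ then becomes a linear equation. Its solution is a vector field $w$ on velocity space, and the transition kernel $\tilde\pi$ satisfies
\begin{equation}\label{eq:bismut}
\partial_e(\tilde\pi f)(x)\ =\ -E\big[f(q_N(x,\xi))\,\big(\xi\cdot w(\xi)-\dv w(\xi)\big)\big].
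\end{equation}
Here $q_N(x,\xi)$ is the endpoint of the trajectory with initial velocity $\xi\sim\mathcal N(0,I_d)$. The weight in \eqref{eq:bismut} has second moment at most $E|w|^2+E\|Dw\|_F^2$. Both $w$ and $Dw$ solve the same linear problem, with different data, so one lemma bounds them both. Only one trajectory is involved, and no nonlinear map has to be inverted.

The main results are as follows. Theorem~\ref{thm:mix} is the main theorem of \cite{BE}, with the prefactor
\[
\tfrac32\,(T^{-2}+27\,dL_H^2T^4)^{1/2}\qquad\text{replaced by}\qquad \tfrac35\,(T^{-2}+2\,dL_H^2T^4)^{1/2}.
\]
Its proof is complete by the end of Section~\ref{sec:key}. Theorem~\ref{thm:bias} strengthens their bias bound. For this we measure how far a single integrator step moves the Boltzmann distribution, and add up the contributions (Section~\ref{sec:disc}). The mean-field results reduce to bounding three constants (Section~\ref{sec:mf}). As in \cite{BE}, Wasserstein convergence is a hypothesis of the theorems. We use no lemma from \cite{BE}. On the other hand, our argument gives neither the explicit coupling of \cite{BE} nor the stronger divergences of \cite{BMW}.

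The tools are classical. Formula \eqref{eq:bismut} is of Bismut--Elworthy--Li type \cite{Bis,EL}; see \cite{GW} for kinetic diffusions. The field $w$ is the derivative at $y=x$ of the one-shot map of \cite{BE}. The moment bound is the standard $L^2$ estimate for the Skorokhod integral \cite[Proposition 1.3.1]{Nu}. The quantity estimated in Section~\ref{sec:disc} is an equilibrium rejection probability, which is studied in \cite{BPRSS,BSS,CGJ}, and the conjugacy between the two forms of the Verlet method is well known \cite{BSS}. We have not found the proofs below in the literature.

\section{Main Results}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a matrix or multilinear form, and $\|\cdot\|_F$ for the Frobenius norm. For probability measures $\nu,\eta$ on $\R^d$,
\begin{equation}\label{eq:tv}
\TV(\nu,\eta)\ :=\ \sup_A|\nu(A)-\eta(A)|\ =\ \tfrac12\sup\big\{|\nu f-\eta f|:\ f\in C_c^\infty,\ |f|\le1\big\}.
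\end{equation}
The $L^1$-Wasserstein distance for a metric $\sd$ is $\W^1_\sd(\nu,\eta):=\inf E[\sd(X,Y)]$, where the infimum is over all couplings. We omit the subscript for the Euclidean metric. Throughout, $\xi\sim\mathcal N(0,I_d)$. Numbered results of \cite{BE} are cited from the arXiv version.

\subsection{The uHMC chain}

Let $\mu\propto e^{-U}$ be a probability measure on $\R^d$, and let $\Hs:=D^2U$. Fix $T,h>0$ with $N:=T/h\in\mathbb N$, and put $t_i:=ih$ and $\tau:=h/2$. The drift and kick maps on phase space are
\[
\sA_s(x,v):=(x+sv,\,v),\qquad \sB_s(x,v):=(x,\,v-s\nabla U(x)).
\]
One velocity Verlet step is the composition $\sB_\tau\sA_h\sB_\tau$. Let $q_i(x,v)$ be the position after $i$ steps from $(x,v)$. The uHMC kernel is
\[
\tilde\pi f(x)\ :=\ E[f(q_N(x,\xi))].
\]
Eliminating the velocities gives $q_1=x+hv-\frac{h^2}{2}\nabla U(x)$ and $q_{i+1}-2q_i+q_{i-1}=-h^2\nabla U(q_i)$. Summing twice,
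\begin{equation}\label{eq:verlet}
q_i\ =\ x+t_iv-\sum_{0\le j<i}a_{ij}\nabla U(q_j),\qquad a_{ij}\ge0,\qquad \sum_{0\le j<i}a_{ij}=\frac{t_i^2}{2},
\end{equation}
where $a_{i0}=ih^2/2$ and $a_{ij}=(i-j)h^2$ for $1\le j<i$.

\subsection{Assumptions}

The following is assumed throughout.

\begin{assumption}\label{ass:U}
$U\in C^3(\R^d)$, the constants $L:=\sup\|D^2U\|$ and $L_H:=\sup\|D^3U\|$ are finite, and $LT^2\le1/6$.
\end{assumption}

This is weaker than the setting of \cite{BE}, which also requires a bounded fourth derivative, a global minimum at the origin, and $L(T^2+Th)\le1/6$. The third derivative enters our bounds through
\begin{align*}
\Lambda&:=\sup_{y\in\R^d,\ |e|=1}\|D^3U(y)[e]\|_F\ \le\ \sqrt d\,L_H,\\
\Gamma&:=\Big(E\sup_{y\in\R^d}|D^3U(y)[\xi,\xi]|^2\Big)^{1/2}\ \le\ \sqrt3\,d\,L_H .
\end{align*}
Here $D^3U(y)[e]$ is a matrix and $D^3U(y)[\xi,\xi]$ is a vector. The last inequality uses $E|\xi|^4=d(d+2)\le3d^2$. We set
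\begin{equation}\label{eq:constants}
K:=\tfrac35\,\big(T^{-2}+2\Lambda^2T^4\big)^{1/2},\qquad C_0:=\tfrac13L\sqrt d+\tfrac1{15}T\,\Gamma .
\end{equation}

\begin{assumption}\label{ass:W}
The kernel $\tilde\pi$ has an invariant probability measure $\tilde\mu$. Moreover, there are a metric $\sd$ with $\sd(x,y)\ge|x-y|$ and constants $M_1,M_2,c\in(0,\infty)$ such that
\begin{itemize}
\item[(W1)] $\W^1_\sd(\nu\tilde\pi^m,\tilde\mu)\le M_1e^{-cm}\,\W^1_\sd(\nu,\tilde\mu)$ for all initial laws $\nu$ and all $m\ge0$;
\item[(W2)] $\W^1_\sd(\mu,\tilde\mu)\le M_2h^2$.
\end{itemize}
\end{assumption}

For the Euclidean metric these are the hypotheses (A5) and (A6) of \cite{BE}. The case $m=0$ of (W1) is discussed in Remark~\ref{rem:zero}.

\subsection{TV bounds for uHMC}

\begin{thm}\label{thm:mix}
Suppose that (W1) holds. For every initial law $\nu$ and every integer $m\ge0$,
\[
\TV(\tilde\mu,\nu\tilde\pi^{m+1})\ \le\ K\,M_1\,e^{-cm}\,\W^1_\sd(\tilde\mu,\nu),
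\qquad\text{and}\qquad K\le\tfrac35\big(T^{-2}+2dL_H^2T^4\big)^{1/2}.
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:reg} below to $\tilde\mu=\tilde\mu\tilde\pi$ and $\nu\tilde\pi^m$. Then use $\W^1\le\W^1_\sd$ and (W1).
\end{proof}

This contains \cite[Theorem 5]{BE} and gives the following bound on the mixing time.

\begin{cor}\label{cor:mix}
Under (W1), for every $\varepsilon>0$,
\[
\inf\{m\ge0:\ \TV(\tilde\mu,\nu\tilde\pi^m)\le\varepsilon\}\ \le\ 2+\frac1c\,\log^+\frac{KM_1\W^1_\sd(\tilde\mu,\nu)}{\varepsilon}.
\]
\end{cor}

We turn to the distance between $\tilde\mu$ and the target.

\begin{thm}\label{thm:bias}
If (W2) holds, then
\begin{equation}\label{eq:bias1}
\TV(\mu,\tilde\mu)\ \le\ h^2\,\big[KM_2+C_0\big].
\end{equation}
If (W1) holds as well, then for every integer $m\ge0$,
\begin{equation}\label{eq:bias2}
\TV(\mu,\tilde\mu)\ \le\ h^2\,\big[KM_1M_2\,e^{-cm}+(m+1)\,C_0\big].
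\end{equation}
\end{thm}

\begin{proof}
Lemma~\ref{lem:onestep} below gives $\TV(\mu,\mu\tilde\pi)\le C_0h^2$. Since Markov kernels do not increase TV,
\[
\TV(\mu,\tilde\mu)\ \le\ \sum_{j=0}^m\TV(\mu\tilde\pi^j,\mu\tilde\pi^{j+1})+\TV(\mu\tilde\pi^{m+1},\tilde\mu)\ \le\ (m+1)\,C_0h^2+K\,\W^1(\mu\tilde\pi^m,\tilde\mu)
\]
by Lemma~\ref{lem:reg}. Take $m=0$ for \eqref{eq:bias1}, and use (W1) for \eqref{eq:bias2}.
\end{proof}

In \cite[Theorem 7]{BE}, the place of $C_0$ is taken by a constant $C$ whose square is a sum of nonnegative terms, among them $16dL^2$ and $35d^2L_H^2T^2$. Hence
\[
C_0\ \le\ \tfrac13L\sqrt d+\tfrac18\,dL_HT\ \le\ C,
\]
and \eqref{eq:bias1} contains that theorem. Adding the bounds of Theorems~\ref{thm:mix} and~\ref{thm:bias} bounds $\TV(\mu,\nu\tilde\pi^{m+1})$, which recovers \cite[Corollary 8]{BE}.

\subsection{Examples}\label{sec:examples}

\subsubsection{Potentials that are strongly convex outside a ball}

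For such potentials, and for sufficiently small $T$ and $h$, Assumption~\ref{ass:W} is verified in \cite{BEZ,BS}; see \cite[Section 2.5.1]{BE} for the constants. Suppose that $L,L_H,T,c$ do not depend on $d$ or $h$, and that $M_1$, $M_2$ and $\W^1(\tilde\mu,\nu)$ are polynomially bounded in $d$, uniformly in $h$. Taking $m$ of order $\log d$ in \eqref{eq:bias2} gives $\TV(\mu,\tilde\mu)=O(h^2d\log d)$. By Corollary~\ref{cor:mix}, accuracy $\varepsilon$ is then reached with
\[
O\big((d\log d)^{1/2}\,\varepsilon^{-1/2}\log(d/\varepsilon)\big)
\]
gradient evaluations. The corresponding count in \cite{BE} is $O(d^{3/4}\varepsilon^{-1/2}\log(d/\varepsilon))$.

\subsubsection{Mean-field potentials}

Let $d=nk$ and $\epsilon\ge0$. For $x=(x^1,\dots,x^n)$ with $x^i\in\R^k$, let
\begin{equation}\label{eq:mf}
U(x)=\sum_{i=1}^n\Big(V(x^i)+\frac\epsilon n\sum_{\ell\ne i}W(x^i-x^\ell)\Big),\qquad V,W\in C^3(\R^k).
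\end{equation}
Suppose that $\alpha_j:=\sup\|D^jV\|$ and $\beta_j:=\sup\|D^jW\|$ are finite for $j=2,3$, and put
\[
L':=\alpha_2+4\epsilon\beta_2,\qquad L_H':=\alpha_3+8\epsilon\beta_3.
\]
If $V$ is strongly convex outside a ball and $T,h,\epsilon$ are small enough, Bou-Rabee and Schuh \cite{BS} verify Assumption~\ref{ass:W} for $\sd(x,y)=\sum_i|x^i-y^i|$, with $M_1$ and $c$ independent of $n$. The mean-field theorems of \cite{BE} take the same result as their input.

\begin{cor}\label{cor:mf}
Let $U$ be given by \eqref{eq:mf}, with $L'T^2\le1/6$. Then Assumption~\ref{ass:U} holds, and Theorems~\ref{thm:mix} and~\ref{thm:bias} apply with
\[
K\le\tfrac35\big(T^{-2}+2k(L_H')^2T^4\big)^{1/2},\qquad C_0\le\sqrt n\,\big(\tfrac13L'\sqrt k+\tfrac18\,kL_H'T\big).
\]
\end{cor}

\begin{proof}
Substitute Lemma~\ref{lem:mf} below into \eqref{eq:constants}.
\end{proof}

The corresponding constants in \cite[Theorems 9 and 11]{BE} are
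\[
\tfrac32\big(T^{-2}+34k(L_H')^2T^4\big)^{1/2}\qquad\text{and}\qquad C\ge n\big(17k(L')^2+104k^2(L_H')^2T^2\big)^{1/2},
\]
so both theorems follow. If all other parameters are fixed and $M_2$ and $\W^1_\sd(\tilde\mu,\nu)$ grow polynomially in $n$, then \eqref{eq:bias2} gives accuracy $\varepsilon$ with $O(n^{1/4}(\log n)^{1/2}\varepsilon^{-1/2}\log(n/\varepsilon))$ gradient evaluations.

\section{Key Ingredients of the Proofs}\label{sec:key}

\subsection{The second moment of a divergence}

Let $\rho\propto e^{-G}$ be a probability measure on a Euclidean space, where $G\in C^2$ has a bounded Hessian. For a $C^1$ vector field $w$, put
\[
\delta w\ :=\ w\cdot\nabla G-\dv w .
\]
Integration by parts gives $\int w\cdot\nabla g\,d\rho=\int g\,\delta w\,d\rho$ for $g\in C^1$ and compactly supported $w$. By a cutoff, this identity also holds if $\rho$ is Gaussian and $g,\nabla g,w,Dw$ are bounded. Theorem~\ref{thm:mix} needs only the standard Gaussian case of the following classical inequality.

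\begin{lem}\label{lem:div}
If $w\in C^1$ and $|w|,\|Dw\|_F\in L^2(\rho)$, then
\[
\int(\delta w)^2\,d\rho\ \le\ \int\Big(w\cdot D^2G\,w+\tr\big[(Dw)^2\big]\Big)\,d\rho .
\]
For the standard Gaussian measure, the right side is at most $E|w(\xi)|^2+E\|Dw(\xi)\|_F^2$.
\end{lem}

\begin{proof}
For $w\in C_c^\infty$, the product rule gives
\[
w\cdot\nabla(\delta w)\ =\ w\cdot D^2G\,w+\tr[(Dw)^2]+\delta\big((Dw)w\big).
\]
The left side integrates to $\int(\delta w)^2d\rho$ and the last term integrates to zero, so equality holds. By mollification it holds for $w\in C_c^1$. For general $w$, apply it to $\chi(\cdot/r)\,w$, where $\chi\in C_c^\infty$ equals $1$ near the origin. Let $r\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. The last claim follows from $\tr(M^2)\le\|M\|_F^2$.
\end{proof}

\subsection{An a priori estimate for the linearized dynamics}

The derivatives of \eqref{eq:verlet} that we need all satisfy a recursion of the following form. Vectors are regarded as matrices with one column.

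\begin{lem}\label{lem:lin}
Let $\Hs_j$ be $d\times d$ matrices with $\|\Hs_j\|\le L$. Suppose that the matrices $Y_i,R_i,Z$ satisfy $\|R_i\|_F\le r$ and
\begin{equation}\label{eq:lin}
Y_i\ =\ t_iZ+R_i-\sum_{0\le j<i}a_{ij}\Hs_jY_j,\qquad 0\le i\le N .
\end{equation}
Then
\begin{itemize}
\item[(a)] $\max_i\|Y_i\|_F\le\frac{12}{11}\,(T\|Z\|_F+r)$;
\item[(b)] if $Y_N=0$, then $T\|Z\|_F\le\frac65r$ and $\max_i\|Y_i\|_F\le\frac{12}5r$.
\end{itemize}
\end{lem}

\begin{proof}
Let $y:=\max_i\|Y_i\|_F$. The sum in \eqref{eq:lin} has norm at most $LT^2y/2\le y/12$. Hence $y\le T\|Z\|_F+r+y/12$, which is (a). If $Y_N=0$, then \eqref{eq:lin} at $i=N$ gives
\[
T\|Z\|_F\ \le\ r+\tfrac1{12}y\ \le\ r+\tfrac1{11}(T\|Z\|_F+r).
\]
This is the first claim of (b), and the second follows from (a).
\end{proof}

\subsection{Regularization by integration by parts}

\begin{lem}\label{lem:reg}
For all probability measures $\nu,\eta$ on $\R^d$,
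\[
\TV(\nu\tilde\pi,\eta\tilde\pi)\ \le\ K\,\W^1(\nu,\eta).
\]
\end{lem}

\begin{proof}
Each $q_i$ is a $C^2$ function of $(x,v)$. Fix $x$ and a unit vector $e$, and write $S_i:=D_vq_i$. We apply Lemma~\ref{lem:lin} three times, with $\Hs_j=\Hs(q_j)$.

First, for $u\in\R^d$, differentiating \eqref{eq:verlet} shows that $Y_i=S_iu$ solves \eqref{eq:lin} with $Z=u$ and $R_i=0$. By (a), $\|S_i\|\le\frac{12}{11}T$. By (b), $S_N$ is injective, hence invertible. We may therefore define the $C^1$ functions of $v$
\[
w:=-S_N^{-1}(D_xq_N)e,\qquad J_i:=(D_xq_i)e+S_iw .
\]
Thus $J_N=0$: changing the initial velocity by $w$ cancels, to first order, the effect on the endpoint of changing the initial position by $e$.

Second, differentiating \eqref{eq:verlet} in the direction $(e,w)$ gives
\begin{equation}\label{eq:J}
J_i\ =\ t_iw+e-\sum_{0\le j<i}a_{ij}\Hs(q_j)J_j .
\end{equation}
By (b) with $r=1$, we have $|w|\le\frac6{5T}$ and $|J_i|\le\frac{12}5$.

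Third, differentiating \eqref{eq:J} in $v$ shows that $Y_i=D_vJ_i$ solves \eqref{eq:lin} with $Z=Dw$ and
\[
R_i=-\sum_{0\le j<i}a_{ij}\,D^3U(q_j)[J_j]\,S_j,\qquad
\|R_i\|_F\ \le\ \frac{T^2}2\cdot\frac{12}5\Lambda\cdot\frac{12}{11}T\ \le\ \sqrt2\,\Lambda T^3 .
\]
Since $J_N$ vanishes identically, $Y_N=0$, and (b) gives $\|Dw\|_F\le\frac65\sqrt2\,\Lambda T^2$.

Now let $f\in C_c^\infty$ with $|f|\le1$. The vector $(D_xq_N)e=-S_Nw$ is bounded uniformly in $x$ and $v$, so we may differentiate under the expectation. A Gaussian integration by parts yields
\[
\partial_e(\tilde\pi f)(x)\ =\ -E\big[\nabla f(q_N)\cdot S_Nw\big]\ =\ -E\big[w\cdot\nabla_v(f\circ q_N)\big]\ =\ -E\big[f(q_N)\,\delta w\big],
\]
where all functions are evaluated at $v=\xi$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:div},
\[
|\partial_e(\tilde\pi f)(x)|\ \le\ \big(E|w|^2+E\|Dw\|_F^2\big)^{1/2}\ \le\ \tfrac65\big(T^{-2}+2\Lambda^2T^4\big)^{1/2}\ =\ 2K .
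\]
So $\tilde\pi f$ is $2K$-Lipschitz. Hence $|\nu\tilde\pi f-\eta\tilde\pi f|\le2K\,E|X-Y|$ for every coupling $(X,Y)$ of $\nu$ and $\eta$, and \eqref{eq:tv} finishes the proof.
\end{proof}

This completes the proof of Theorem~\ref{thm:mix}.

\begin{rem}\label{rem:zero}
Hypothesis (A5) of \cite{BE} is written for $m\in\mathbb N$, while their theorem includes $m=0$. The theorem follows even if (A5) is granted only for $m\ge1$. Indeed, Lemma~\ref{lem:reg} gives the case $m=0$ with $1$ in place of $M_1$. As $\frac35<\frac32\cdot\frac{10}{11}$, it suffices to check that $M_1\ge\frac{10}{11}$.

For a unit vector $e$, Lemma~\ref{lem:lin}(a) with $Z=0$ and $R_i=e$ gives $|(D_xq_i)e|\le\frac{12}{11}$, whence $|(D_xq_N)e-e|\le\frac1{11}$. Let $\nu$ be the translate of $\tilde\mu$ by $e$, so that $\W^1(\nu,\tilde\mu)\le1$. Testing with truncations of $y\mapsto e\cdot y$ and passing to the limit gives $\W^1(\nu\tilde\pi,\tilde\mu\tilde\pi)\ge\frac{10}{11}$. Thus $M_1e^{-c}\ge\frac{10}{11}$.
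\end{rem}

\section{Discretization Error Bounds}\label{sec:disc}

This section proves the remaining ingredient of Theorem~\ref{thm:bias}. Let $H(x,v):=U(x)+|v|^2/2$, and let $\rho\propto e^{-H}$ denote both the measure $\mu\otimes\mathcal N(0,I_d)$ and its density. For a volume-preserving bijection $F$ of $\R^{2d}$, define
\[
\D(F)\ :=\ \tfrac12\int|\rho\circ F-\rho|\,dx\,dv .
\]
A change of variables and the triangle inequality show that
\begin{equation}\label{eq:subadd}
\D(F^{-1})=\D(F),\qquad \D(F_1F_2)\le\D(F_1)+\D(F_2).
\end{equation}
In particular, $\D(F)$ is the TV distance between $\rho$ and its image under $F$. All drifts and kicks preserve volume.

We will use that $\tau^2L\le1/24$, which holds because $h\le T$. Also, Lemma~\ref{lem:div} for $\mu$ and the constant coordinate vector fields gives
\begin{equation}\label{eq:grad}
\int|\nabla U|^2\,d\mu\ \le\ Ld .
\end{equation}

\subsection{A half step of symplectic Euler}

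\begin{lem}\label{lem:euler}
We have $\D(\sB_{\pm\tau}\sA_{\pm\tau})\le0.13\,h^2L\sqrt d$, where both signs are the same.
\end{lem}

\begin{proof}
Let $\psi_s:=\sB_s\sA_s$, so that $\psi_s(x,v)=(x+sv,\,v-s\nabla U(x+sv))$. Differentiating in $s$,
\[
\partial_s\psi_s=(b+s\,w_s)\circ\psi_s,\qquad b:=(v,-\nabla U),\qquad w_s:=\big(\nabla U,\ -\Hs\,(v+s\nabla U)\big).
\]
We have $b\cdot\nabla H=0$. The Jacobian $Dw_s$ is block triangular, with diagonal blocks $\Hs$ and $-\Hs$. Hence $\dv w_s=0$ and $\tr[(Dw_s)^2]\le2dL^2$. With $\delta$ taken relative to $\rho$, it follows that
\[
\partial_s(\rho\circ\psi_s)\ =\ -s\,(\rho\,\delta w_s)\circ\psi_s .
\]
By \eqref{eq:grad} and $L_H<\infty$, both $w_s$ and $Dw_s$ are square integrable. So Lemma~\ref{lem:div} gives
\[
\int(\delta w_s)^2d\rho\ \le\ \int\big(L|\nabla U|^2+L^2|v+s\nabla U|^2\big)\,d\rho+2dL^2\ \le\ (4+s^2L)\,L^2d .
\]
Integrating over $s$ between $0$ and $\pm\tau$, and using that $\psi_s$ preserves volume, we obtain
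\[
\D(\psi_{\pm\tau})\ \le\ \frac12\cdot\frac{\tau^2}2\,\Big(4+\frac1{24}\Big)^{1/2}L\sqrt d\ \le\ 0.13\,h^2L\sqrt d.\qedhere
\]
\end{proof}

\subsection{A full step of position Verlet}

We use two standard facts. Let $p$ and $\bar p$ be positive $C^2$ probability densities on $\R^d$, with $-D^2\log\bar p\ge\kappa I_d$ for some $\kappa>0$. Pinsker's inequality and the Bakry--\'Emery logarithmic Sobolev inequality \cite[Corollary 5.7.2]{BGL} state, respectively, that
\begin{equation}\label{eq:lsi}
\TV(p,\bar p)^2\ \le\ \frac12\int p\log\frac p{\bar p}\ \le\ \frac1{4\kappa}\int p\,\Big|\nabla\log\frac p{\bar p}\Big|^2 .
\end{equation}
We apply them to the velocity only, so no convexity of $U$ is needed.

\begin{lem}\label{lem:pos}
We have $\D(\sA_\tau\sB_h\sA_\tau)\le\frac1{15}h^3\big(\Gamma+\frac52L^{3/2}\sqrt d\big)$.
\end{lem}

\begin{proof}
Changing variables by $\sA_{-\tau}$, the left side equals the TV distance between the densities $g:=\rho\circ\sA_{-\tau}$ and $\bar g:=\rho\circ\sA_\tau\sB_h$. Explicitly,
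\[
g(z,v)\ \propto\ \exp\big(-U(z-\tau v)-|v|^2/2\big),\qquad \bar g(z,v)=g\big(z,\,h\nabla U(z)-v\big).
\]
For fixed $z$, the two densities differ by a reflection in $v$. They therefore have the same $z$-marginal, and $\TV(g,\bar g)$ is the average over $z$ of the TV distance between the conditional laws of $v$. These conditional laws satisfy the hypothesis of \eqref{eq:lsi} with $\kappa=1-\tau^2L\ge23/24$. By Jensen's inequality,
\begin{equation}\label{eq:cond}
\TV(g,\bar g)\ \le\ \frac1{2\sqrt\kappa}\,\big\|\nabla_v\log(g/\bar g)\big\|_{L^2(g)} .
\end{equation}
Direct differentiation gives
\[
\nabla_v\log(g/\bar g)\ =\ \tau\Big[\nabla U(z-\tau v)+\nabla U\big(z+\tau v-2\tau^2\nabla U(z)\big)-2\nabla U(z)\Big].
\]
Deleting the shift $2\tau^2\nabla U(z)$ changes the bracket by at most $2\tau^2L|\nabla U(z)|$. What remains is a central second difference of $\nabla U$, whose norm is at most $\tau^2\sup_y|D^3U(y)[v,v]|$.

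Under $g$, the pair $(z,v)$ has the law of $(X+\tau\xi,\xi)$, with $X\sim\mu$ independent of $\xi$. By \eqref{eq:grad},
\[
\|\nabla U(z)\|_{L^2(g)}\ \le\ \sqrt{Ld}+\tau L\sqrt d\ \le\ \tfrac54\sqrt{Ld}.
\]
Hence the $L^2$ norm in \eqref{eq:cond} is at most $\tau^3(\Gamma+\frac52L^{3/2}\sqrt d)$. Finally, $\tau^3/(2\sqrt\kappa)\le h^3/15$.
\end{proof}

\subsection{One transition of uHMC}

\begin{lem}\label{lem:onestep}
We have $\TV(\mu,\mu\tilde\pi)\le C_0h^2$.
\end{lem}

\begin{proof}
The measures $\mu$ and $\mu\tilde\pi$ are the position marginals of $\rho$ and of its image under
\[
(\sB_\tau\sA_h\sB_\tau)^N\ =\ (\sB_\tau\sA_\tau)\,(\sA_\tau\sB_h\sA_\tau)^{N-1}\,(\sB_{-\tau}\sA_{-\tau})^{-1}.
\]
By \eqref{eq:subadd} and Lemmas~\ref{lem:euler} and~\ref{lem:pos},
\[
\TV(\mu,\mu\tilde\pi)\ \le\ h^2\Big[\big(0.26+\tfrac16T\sqrt L\big)L\sqrt d+\tfrac1{15}T\Gamma\Big].
\]
Since $T\sqrt L\le6^{-1/2}$, the coefficient of $L\sqrt d$ is less than $1/3$.
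\end{proof}

\section{Constants for Mean-Field Potentials}\label{sec:mf}

\begin{lem}\label{lem:mf}
For the potential \eqref{eq:mf},
\[
L\le L',\qquad L_H\le\Lambda\le\sqrt k\,L_H',\qquad \Gamma\le\sqrt{3n}\,k\,L_H' .
\]
\end{lem}

\begin{proof}
Let $e\in\R^{nk}$ be a unit vector. Then
\[
\sum_{i,\ell}|e^i-e^\ell|^2\ =\ 2n-2\Big|\sum_ie^i\Big|^2\ \le\ 2n.
\]
Hence $|D^2U[e,e]|\le\alpha_2+2\epsilon\beta_2\le L'$.

Next, split $D^3U(y)[e]$ into $k\times k$ blocks. For $i\ne\ell$, the block $(i,\ell)$ has operator norm at most $b_{i\ell}:=2\epsilon\beta_3|e^i-e^\ell|/n$. The block $(i,i)$ has operator norm at most $\alpha_3|e^i|+\sum_\ell b_{i\ell}$. Moreover,
\[
\sum_{i,\ell}b_{i\ell}^2\le\frac{8\epsilon^2\beta_3^2}{n},\qquad \sum_i\Big(\sum_\ell b_{i\ell}\Big)^2\le n\sum_{i,\ell}b_{i\ell}^2\le8\epsilon^2\beta_3^2 .
\]
The Frobenius norm of a block is at most $\sqrt k$ times its operator norm. Therefore
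\[
\Lambda\ \le\ \sqrt k\,\big(\alpha_3+2\sqrt8\,\epsilon\beta_3\big)\ \le\ \sqrt k\,L_H'.
\]
The inequality $L_H\le\Lambda$ holds for every potential.

Finally, uniformly in $y$, the $i$th block of the vector $D^3U(y)[\xi,\xi]$ has norm at most
\[
\alpha_3|\xi^i|^2+\frac{2\epsilon\beta_3}n\sum_{\ell\ne i}|\xi^i-\xi^\ell|^2 .
\]
Since $E|\xi^i|^4\le3k^2$ and $E|\xi^i-\xi^\ell|^4\le12k^2$, this random variable has $L^2$ norm at most $\sqrt3\,k(\alpha_3+4\epsilon\beta_3)\le\sqrt3\,kL_H'$. Summing the squares over $i$ gives the bound on $\Gamma$.
\end{proof}

\end{document}
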